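\documentclass{amsart}
\usepackage{amssymb,enumitem}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[1]{\lfloor #1\rfloor}
\newcommand{\fpa}[1]{\|#1\|_{\RR/\ZZ}}
\newcommand{\Lip}[1]{\|#1\|_{\mathrm{Lip}}}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\osc}{\operatorname{osc}}

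\begin{document}

\title[Generalised algebraic sequences]{Generalised algebraic sequences and formulae for primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem and an equidistribution criterion for sequences built from arbitrary real constants by the four arithmetic operations, radicals and the integer part. We deduce that an integer sequence of this kind which tends to infinity is almost always composite. We also classify the multiplicative sequences of this kind that do not vanish almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A sequence obtained from $n$ and real constants by addition, multiplication and the integer part is called a generalised polynomial. Bergelson and Leibman \cite{BL} represented bounded generalised polynomials on nilmanifolds and showed that they have limiting distributions; see also \cite{Lei}. Using this representation, Konieczny \cite{Kon} proved that a multiplicative generalised polynomial either vanishes almost everywhere or is a periodic multiple of a power of $n$.

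This notion of a formula leaves out division, and with it even the remainder of one integer modulo another. The omission matters. With division, every finite integer sequence can be computed in an absolutely bounded number of steps from a few very large constants. This follows from an algorithm of Bshouty; see \cite[Sec.~2]{LZ}. Moreover, one real number $\alpha$ can store infinitely many very large constants, and the expression $1/\{\alpha n\}$ retrieves them for suitable $n$. It is therefore not evident that formulae with division and real constants are subject to any restriction at all. The lower bounds for computation with integer division in \cite{MST,DM} concern rational constants.

If exponentiation is allowed, the primes do have formulae. Mills \cite{Mil} found a real $A$ such that $\ip{A^{3^n}}$ is always prime, and Prunescu and Shunia \cite{PS} gave a fixed expression for the $n$-th prime. We show that no choice of real constants can replace the exponentiation in such results.

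The closest distribution results that we know concern either smooth functions, or expressions of a particular shape. The first group includes Boshernitzan's criterion \cite{Bos} and work on nilsequences and generalised polynomials along Hardy field functions \cite{Ric,KM}. The second includes work on sequences $P(n)f(Q(n))$ with $f$ periodic \cite{BBK} and on $\ip{n\sin \omega n}$ \cite{BF}. Here we treat arbitrary nestings of algebraic operations and integer parts, with no Diophantine condition on the constants.

\subsection{New results}
The \emph{generalised algebraic} sequences form the smallest family of sequences $\NN\to\RR$ that contains $n\mapsto n$ and is closed under the operations
\[
f\mapsto\ip f,\qquad (f_1,\dots,f_r)\mapsto\Phi(f_1,\dots,f_r),
\]
where $\Phi\colon\RR^r\to\RR$ is any semialgebraic function with real coefficients. Thus real constants, division, roots and definitions by cases are all allowed. A complex sequence is generalised algebraic if its real and imaginary parts are. ``Almost all $n$'' means all $n$ outside a set of asymptotic density zero.

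\begin{alphatheorem}\label{thm:A}
Let $f\colon\NN\to\RR$ be generalised algebraic.
\begin{enumerate}
\item For every interval $U$, the set of $n$ with $f(n)\in U$ has an asymptotic density. In particular, $f$ has a limiting distribution modulo $1$.
\item For every $\varepsilon>0$ there are $C>0$ and a finite set $R\subset\QQ$ such that, outside a set of upper density at most $\varepsilon$, either $f(n)=0$ or $C^{-1}n^r\le|f(n)|\le Cn^r$ for some $r\in R$.
\end{enumerate}
\end{alphatheorem}

So no such sequence grows like $\log n$, like $\pi(n)$, like the $n$-th prime, or faster than all powers of $n$. There is also no analogue of Mills' formula.

\begin{alphatheorem}\label{thm:B}
If $f\colon\NN\to\ZZ$ is generalised algebraic and $|f(n)|\to\infty$, then $|f(n)|$ is composite for almost all $n$.
\end{alphatheorem}

The next result extends \cite[Thm.~A]{Kon} to the whole class.

\begin{alphatheorem}\label{thm:C}
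Suppose that $f\colon\NN\to\CC$ is multiplicative and does not vanish for almost all $n$. Then $f$ is generalised algebraic if and only if $f(n)=\chi(n)n^a$ for all $n$, where $a\in\QQ$ and $\chi$ is periodic and multiplicative.
\end{alphatheorem}

This excludes the M\"obius, Liouville, Euler and divisor functions, and the indicator of the squarefree numbers. Exceptional sets cannot be avoided in this theory, even for completely multiplicative sequences. This is in contrast with \cite[Thm.~B]{Kon}.

\begin{example}
Put $k_j=(j+2)!$ and $\alpha=\sum_{j\ge1}2^{-k_j}$. The indicator of $E=\{2^{k_j}:j\ge1\}$ is a generalised polynomial by \cite[Thm.~C]{BK}. If $n=2^a$ with $k_j\le a<k_{j+1}$, then the integer nearest to $1/\{\alpha n\}$ is $2^{k_{j+1}}/n$. Hence an integer $n\ge64$ is a power of $2$ exactly when $n\ip{1/\{\alpha n\}+1/2}\in E$. So the indicator of the powers of $2$ is generalised algebraic.
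\end{example}

All three theorems come from a criterion of Weyl type. Given semialgebraic functions $\Phi_i\colon\RR^i\to\RR$ for $1\le i\le k$, put
\[
\theta_i(u)=\Phi_i(u_0,\dots,u_{i-1})-u_i,\qquad u=(u_0,\dots,u_k)\in\RR^{k+1}.
\]
The \emph{tube} over a box $I\subset\RR^k$ is the set of $u$ with $u_0\ge1$ and $\theta(u)\in I$. A \emph{subtube} is obtained by shrinking the box and raising the lower bound on $u_0$. For $I=[0,1)^k$, the integer points of the tube are given by $u_0=n$ and $u_i=\ip{\Phi_i(u_0,\dots,u_{i-1})}$, and the $\theta_i$ are the corresponding fractional parts.

\begin{alphatheorem}\label{thm:D}
The following conditions on a tube are equivalent.
\begin{enumerate}
\item For all boxes $I'\subset I$, all $m\in\NN$ and all $\rho\in\ZZ^{k+1}$,
\[
\frac1N\#\{u\in\rho+m\ZZ^{k+1}:1\le u_0\le N,\ \theta(u)\in I'\}\longrightarrow\frac{\vol I'}{m^{k+1}}.
\]
\item No nonconstant integer polynomial in $u$ is bounded on a subtube.
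\item No function $\Phi_i-P$ with $P\in\QQ[u_0,\dots,u_{i-1}]$ is bounded on a subtube.
\end{enumerate}
\end{alphatheorem}

\begin{example}
Let $\alpha$ be any irrational number, and put $\theta_1=\{\alpha n\}$ and $\theta_{i+1}=\{n/\theta_i\}$. A polynomial in $u_0,\dots,u_i$ depends polynomially on $\theta_i$, so condition (iii) holds. Thus $(\theta_1,\dots,\theta_k)$ is equidistributed in $[0,1)^k$ for every $k$.
\end{example}

The proof of Theorem \ref{thm:D} adds one integer part at a time. Section \ref{sec:equi} does this when the earlier fractional parts are equidistributed with a power saving in $N$. With Liouville constants there is no such saving. In Section \ref{sec:trans} we therefore deform the constants and the length $N$ together, keeping the distribution almost fixed, until $N$ is so small that the available saving is a power of it.

\subsection{Open problems}
Our results say little about sets of density zero. In particular, they do not decide whether the indicator of the primes is generalised algebraic. We also do not know whether Theorem \ref{thm:A} holds, with real exponents in (ii), when irrational powers are allowed. Our deformation relies on height bounds in real elimination theory.

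\subsection{Notation}
We write $\NN=\{1,2,\dots\}$, $[T]=\{0,\dots,T-1\}$ and $e(z)=\exp(2\pi iz)$. The distance from $z$ to $\ZZ$ is $\fpa z$. For a function $f$, the symbols $\|f\|$, $\Lip f$ and $\osc f$ denote its supremum norm, the sum of that norm and its Lipschitz constant, and $\sup f-\inf f$. A box is a product of bounded intervals of positive length. A Nash function is a real analytic semialgebraic function.

\section{Background}

\subsection{Semialgebraic functions}
We use quantifier elimination and cylindrical decomposition freely; see \cite{BPR,vdD}. The first lemma is the Newton--Puiseux theorem with parameters, applied in the variable $1/x$.

\begin{lemma}\label{lem:puiseux}
Let $\Phi(x,\theta)$ be semialgebraic on $[x_0,\infty)\times I$. There is a closed semialgebraic null set $E$ such that on each compact box in $I\setminus E$ the following hold, uniformly as $x\to\infty$.
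\begin{enumerate}
\item Either $\Phi=0$ for large $x$, or $\Phi=(c(\theta)+o(1))x^r$, where $r\in\QQ$ and $c$ is continuous and nowhere zero.
\item $\Phi=\sum_{l=0}^Lc_l(\theta)x^{l/q}+o(1)$ for some $L,q\in\NN$ and Nash functions $c_l$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cad}
Let $b\in\RR^{p+1}$, $D\in\NN$ and $H\ge2$. There is a connected semialgebraic set $X\ni b$ on which every integer polynomial of degree at most $D$ and height at most $H$ has constant sign, and which contains a point with last coordinate at most $H^{O_{p,D}(1)}$.
\end{lemma}

\begin{proof}
Construct the cylindrical decomposition adapted to these polynomials, projecting down to the last coordinate \cite[Ch.~5 and 11]{BPR}. Each projection step forms coefficients and subresultant coefficients from one or two polynomials at a time. So the resulting univariate polynomials have height $H^{O_{p,D}(1)}$, and their roots obey a bound of the same form. Let $X$ be the cell containing $b$. Either $b$ itself satisfies the required bound, or $X$ projects onto the half-line beyond all the roots.
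\end{proof}

\subsection{Scales}
To keep track of polynomial bounds we work in an ultrapower ${}^*\RR$ by a nonprincipal ultrafilter on $\NN$. It is countably saturated. In arguments involving scales, sets, functions and integers are internal, while degrees, dimensions, orders of derivatives, complexities of semialgebraic functions and the exponents $c,C,\kappa,\varepsilon$ are standard.

A \emph{scale} is a ring $\cO$ of one of the forms
\[
\langle H\rangle=\{z:|z|\le H^C\text{ for some }C\},\qquad
M^{o(1)}=\{z:|z|\le M^c\text{ for all }c>0\},
\]
where $H\ge2$ and $M$ is infinite. Its elements are \emph{moderate}. A number is \emph{negligible} if its modulus is less than $1/H$ for every moderate $H>0$. We write $X\preceq Y$ if $|X|\le H|Y|$ for some moderate $H$, and $\QQ_\cO$ for the field of quotients of moderate integers.

An internal family of negligible numbers has negligible supremum, so a sum of moderately many of them is negligible. An internal statement that holds for all moderate $H\ge1$ holds for some immoderate $H$; this is called overspill.

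\subsection{Algebraic functions on boxes}
At a given scale, boxes are closed, lie in a standard bounded set, and have non-negligible sides. Let $\cA(B)$ be the ${}^*\RR$-algebra of semialgebraic functions $B\to{}^*\RR$ that extend holomorphically to a complex neighbourhood of $B$ of non-negligible radius. We need an inequality of Bernstein--Remez type for this class.

\begin{lemma}\label{lem:path}
Let $f$ be continuous on a path in a standard bounded part of ${}^*\CC$. Suppose that $\sum_iA_i(z)f(z)^i=0$ for polynomials $A_i$ with $A_0\ne0$, and that the path stays non-negligibly far from the zeros of the nonzero $A_i$. Then $f(z)\preceq f(z')$ for any two points $z,z'$ of the path.
\end{lemma}

\begin{proof}
Each nonzero $|A_i|$ varies by a moderate factor along the path, and $f$ does not vanish. At each point two terms of the sum have comparable size. So for some moderate $H$, the function $\log|f|$ stays within $\log H$ of a fixed set with a standard number of elements. Its range is an interval, which therefore has length $O(\log H)$.
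\end{proof}

\begin{lemma}\label{lem:remez}
Let $0\ne f\in\cA(B)$. Then $f$ and each of its partial derivatives are $\preceq\|f\|$ on a complex neighbourhood of $B$ of non-negligible radius. Moreover, there is a polynomial $A$, with largest coefficient of modulus $1$, such that $\|f\|\preceq f(y)$ whenever $y\in B$ and $A(y)$ is not negligible.
\end{lemma}

\begin{proof}
Take an equation $\sum_iA_if^i=0$ with $A_0\neq0$, and let $A$ be the normalised product of the nonzero $A_i$. Suppose that $f$ is holomorphic within distance $r\le1$ of $B$. Take $y\in B$ with $A(y)$ not negligible; every sub-box contains such a point. Let $z$ be within $r/2$ of $B$. In a complex line through $y$ and $z$, choose a path that starts at $y$, runs around a circle centred at $z$, stays within $r$ of $B$, and keeps non-negligibly far from the zeros of $A$. Lemma \ref{lem:path} and the maximum principle give $f(z)\preceq f(y)$. Cauchy's estimates bound the derivatives.
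\end{proof}

In particular, passing to a sub-box changes $\|f\|$ by a moderate factor. Call a set \emph{thin} if it lies in $\{|A|\le\delta\}$, with $A$ a normalised polynomial and $\delta$ negligible. By Lemma \ref{lem:remez}, the set $\{|f|\le\delta\|f\|\}$ is thin for negligible $\delta$. We have $\vol\{y\in B:|A(y)|\le t\}\ll t^c$ for $t>0$. Hence, for every moderate $H>0$, the indicator of a thin set has a majorant with moderate Lipschitz norm and integral at most $1/H$.

\subsection{Exponential sums}
We use two classical facts. In both, $0<\delta<1/2$ and $C$ depends only on the degree and the dimension.
\begin{itemize}
\item[(W)] If $P(s)=\sum_{\mathbf i}\alpha_{\mathbf i}s^{\mathbf i}$ is a real polynomial and $|\EE_{s\in[T]^r}e(P(s))|\ge\delta$, then there is an integer $1\le q\le\delta^{-C}$ with $\fpa{q\alpha_{\mathbf i}}\le\delta^{-C}T^{-|\mathbf i|}$ for all $\mathbf i\ne0$. This is the abelian case of \cite[Thm.~8.6]{GT}, with equal side lengths.
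\item[(R)] For $\alpha\in\RR$ and $\nu\in\NN$ there is an integer $1\le d\le\delta^{-C}$ with $\fpa{\alpha d^\nu}\le\delta/2$; see \cite{Sch}.
\end{itemize}
For $P(s)=\sum_i\alpha_i\binom si$, put $\|P\|_{C^\infty[T]}=\max_{i\ge1}T^i\fpa{\alpha_i}$. Green and Tao \cite[Thm.~2.9]{GT} proved the following for a polynomial sequence $g$ on a fixed filtered nilmanifold $G/\Gamma$. If the average of a function $\Psi$ along $(g(s)\Gamma)_{s\in[T]}$ differs from its integral by more than $\delta\Lip\Psi$, then some nontrivial horizontal character $\eta$ of modulus at most $\delta^{-C}$ satisfies $\|\eta\circ g\|_{C^\infty[T]}\le\delta^{-C}$. We need this only for a single bracket.

\begin{lemma}\label{lem:bracket}
Let $0\le r\le D$, let $p,a_0,\dots,a_r$ be real polynomials of degree at most $D$, and let $\chi$ be a Lipschitz function supported in $[-D,D]$. If
\[
\Big|\EE_{s\in[T]}\sum_{\theta\in p(s)+\ZZ}\chi(\theta)\,e\Big(\sum_{j=0}^ra_j(s)\theta^j\Big)\Big|>\delta\Lip\chi,
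\]
then $\|h_1p+h_2a_r\|_{C^\infty[T]}\le\delta^{-O_D(1)}$ for some nonzero $(h_1,h_2)\in\ZZ^2$ of size at most $\delta^{-O_D(1)}$.
\end{lemma}

\begin{proof}
Let $G$ be the nilpotent group of maps $(\theta,w)\mapsto(\theta+t,w+Q(\theta))$ with $\deg Q\le r$, and let $\Gamma$ be given by $t\in\ZZ$, $Q\in\ZZ[\theta]$. The horizontal characters are the integer combinations of $t$ and the coefficient of $\theta^r$ in $Q$. Put $\Psi(g\Gamma)=\sum_{j\in\ZZ}\chi(\theta_j)e(w_j)$, where $(\theta_j,w_j)=g(j,0)$. Then $\Lip\Psi\ll_D\Lip\chi$, and translation in $w$ shows that $\Psi$ has integral zero. Apply the theorem to the sequence given by $t=p(s)$ and $Q(\theta)=\sum_ja_j(s)(\theta+p(s))^j$, which is polynomial for a rational filtration depending only on $r$ and $D$.
\end{proof}

\section{Equidistribution}\label{sec:equi}

\subsection{Towers}
A \emph{tower} $\cT$ at the scale $\cO$ consists of an immoderate $N>0$, a box $B=B_0\times\dots\times B_k$ with $B_1,\dots,B_k$ of length less than $1$, and functions $F_i\in\cA(B_0\times\dots\times B_{i-1})$ for $1\le i\le k$. For $y\in B$ put
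\[
u_0=Ny_0,\qquad u_i=F_i(y_0,\dots,y_{i-1})-y_i.
\]
Let $\Lambda$ be the set of $y\in B$ for which $u$ is integral. Each value of $u_0$ occurs at most once, so $|\Lambda|\ll N$. The \emph{truncations} of $\cT$ are obtained by keeping the indices up to some $i\le k$.

A \emph{test function} has moderate Lipschitz norm and vanishes outside $B$. We call $\cT$ \emph{equidistributed} if
\begin{equation}\label{eq:equi}
\frac1N\sum_{\substack{y\in\Lambda\\u\equiv\rho\bmod m}}\varphi(y)-\frac1{m^{k+1}}\int\varphi
\end{equation}
is negligible for all test functions $\varphi$, moderate $m\ge1$ and integral $\rho$, and the same holds for all truncations. Thin sets then contribute negligibly to these sums.

A function $F\in\cA(B)$ is \emph{degenerate} if $\|F-P(u)\|$ is moderate for some rational polynomial $P$ with a moderate common denominator. The numerators are not restricted. The degenerate functions form a vector space over $\QQ_\cO$. The tower is \emph{nondegenerate} if no $F_i$ is degenerate on the truncation preceding it. Finally, $F$ is \emph{biased} if
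\begin{equation}\label{eq:bias}
\frac1N\sum_{\substack{y\in\Lambda\\u\equiv\rho\bmod m}}\varphi(y)e(hF(y))
\end{equation}
is not negligible for some $\varphi,m,\rho$ as above and some $0\ne h\in\QQ_\cO$.

\begin{lemma}\label{lem:weyl}
Let $\cT$ be equidistributed, and form $\cT^+$ by adjoining a function $F$ and an interval. If $\cT^+$ is equidistributed, then $F$ is not degenerate. If $\cT^+$ is not equidistributed, then $F$ is biased.
\end{lemma}

\begin{proof}
Suppose that $G=F-P(u)$ has moderate norm and that $P$ has moderate denominator $m$. Then $\fpa{m(y_{k+1}-G)}$ has moderate Lipschitz norm and vanishes on $\Lambda^+$. Multiplying it by a cutoff shows that $\cT^+$ is not equidistributed.

For the second claim, the function $z\mapsto\sum_{v\equiv\rho_{k+1}\bmod m}\varphi(y,z-v)$ has period $m$. For moderate $H$ it is within $1/H$ of a Fej\'er mean of moderate length, whose coefficients are test functions of $y$. Substitute $z=F(y)$. The constant term gives the main term in \eqref{eq:equi}, and the other terms have the form \eqref{eq:bias}.
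\end{proof}

\begin{lemma}\label{lem:gap}
Let $\cO\subset\cO'$, and let $\cT$ be a tower at both scales which is $\cO'$-equidistributed. Let $F$ be $\cO$-biased. Suppose that $P$ has $\cO'$-moderate denominator and that $\osc(F-P(u))\in\cO'$. Then $\osc(F-P(u))\in\cO$, and $F$ is $\cO$-degenerate.
\end{lemma}

\begin{proof}
Put $G=F-P(u)$. Up to an $\cO'$-negligible error, the sum \eqref{eq:bias} equals
\[
m^{-k-1}\cdot\EE_v\,e(hP(\rho+mv))\cdot\int\varphi\,e(hG),
\]
where $v$ runs over a period. We now work at the scale $\cO$, at which neither of the last two factors is negligible. By (W), with $T$ tending to infinity through multiples of the period, $P-P(\rho)$ has moderate denominator.

Suppose that some $\|\partial_jG\|$ is immoderate. The set where $|\partial_jG|<\|\partial_jG\|^{1/2}$ is thin. On each line in the $j$-th direction, its complement consists of $O(1)$ intervals on which $\partial_jG$ is monotone. The first derivative test then makes the integral negligible, a contradiction. So $\osc G$ is moderate. Adding a suitable integer to $P-P(\rho)$ shows that $F$ is degenerate.
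\end{proof}

The aim of this section is the following result.

\begin{proposition}\label{prop:single}
Let $\cT$ be equidistributed at the scale $N^{o(1)}$. Suppose that $F_1,\dots,F_k$ and $F\in\cA(B)$ have norm at most $N^{O(1)}$. If $F$ is biased, then $F$ is degenerate.
\end{proposition}

For the rest of the section $\cO=N^{o(1)}$, so negligible means at most $N^{-c}$ for some $c>0$. We shrink $B$ by a non-negligible margin, small enough that \eqref{eq:bias} stays non-negligible. This does not affect degeneracy. Afterwards, in every truncation, $|\Lambda|/N$ is not negligible, and a thin set contains a negligible proportion of the lattice points in or negligibly close to $B$.

\subsection{Threads}
A \emph{thread system} consists of an immoderate integer $T\le N$, a negligible $\eta>0$, and a random smooth curve $\gamma\colon[0,T]\to B$, called a thread, such that:
\begin{itemize}
\item[(a)] $u\circ\gamma$ is a polynomial map with integer coefficients;
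\item[(b)] each coordinate of $\gamma^{(j)}$ has modulus at most $(\eta/T)^j$, for all $j\ge1$;
\item[(c)] for $s$ uniform in $[T]$, the law of $\gamma(s)$ is negligibly close in total variation to the uniform law on $\Lambda$.
\end{itemize}
The model is the partition of an interval into progressions on which a nilsequence is almost constant \cite{GT10}. We need in addition that prescribed functions are far from constant modulo $1$ on the pieces.

By (b) and Lemma \ref{lem:remez}, $(f\circ\gamma)^{(j)}\preceq\|f\|(\eta/T)^j$ for $f\in\cA(B)$. So if $\|f\|\le N^{O(1)}$, then $f\circ\gamma$ agrees with a polynomial of standard degree up to any prescribed negative power of $N$. We make this replacement whenever we apply (W) or Lemma \ref{lem:bracket}.

Call $f$ \emph{$H$-flat} on $\gamma$ if $\fpa{f(\gamma(s+1))-f(\gamma(s))}\le H/T$ for all $s\in[T]$. We say that $f$ \emph{oscillates} if, for every moderate $H$ and every moderate integer $m\ne0$, the probability that $mf$ is $H$-flat is negligible. This property is unchanged by adding a degenerate function or multiplying by a nonzero element of $\QQ_\cO$. By the Erd\H os--Tur\'an inequality, it holds if
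\begin{equation}\label{eq:increment}
\EE\,e\big(hf(\gamma(1))-hf(\gamma(0))\big)\text{ is negligible for all moderate integers }h\ne0.
\end{equation}

\begin{lemma}\label{lem:threads}
Let $\cT$ be as in Proposition \ref{prop:single}. Let $V\subset\cA(B)$ be a finite-dimensional $\QQ_\cO$-space of functions of norm at most $N^{O(1)}$. Then there is a thread system on which every nondegenerate element of $V$ oscillates.
\end{lemma}

\begin{proof}
We use induction on $k$, and leave the case $k=0$ to the end. Assume the lemma for $\cT$. We prove it for an equidistributed extension $\cT^+$ with box $B\times I$, last function $p$, last coordinate $\theta$, and last integer coordinate $v=p-\theta$. By Lemma \ref{lem:weyl}, $p$ is not degenerate on $\cT$.

\smallskip\noindent\emph{Step 1: two types of functions.}
Let $\cD$ be the space of degenerate functions on $\cT^+$. Let $\cP_r$ be the space of polynomials in $\theta$ of degree at most $r$ whose coefficients lie in $\cA(B)$ and have norm at most $N^{O(1)}$; put $\cP_{-1}=0$. A function $f\in V\setminus\cD$ has \emph{type I} if it lies in some $\cP_r+\cD$, and \emph{type II} otherwise.

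Choose a basis adapted to the increasing chain of spaces $V\cap(\cP_r+\cD)$, and choose representatives in the corresponding $\cP_r$. Let $V'$ be spanned by $p$ and the coefficients of these representatives. Each $f$ of type I is then congruent modulo $\cD$ to
\[
g=\sum_{j=0}^ra_j\theta^j,\qquad a_j\in V',
\]
where $r\ge0$ is least with $f\in\cP_r+\cD$. We claim that $p$ and $a_r$ are linearly independent modulo the degenerate functions on $\cT$. Otherwise $a_r=\mu p+P(u)+G$, where $\mu\in\QQ_\cO$, $P$ has moderate denominator and $\|G\|$ is moderate. Since $-v=\theta-p$, the function
\[
P(u)(-v)^r+G\theta^r+\frac{\mu}{r+1}\big(\theta^{r+1}-(-v)^{r+1}\big)
\]
lies in $\cD\cap\cP_r$, and its coefficient of $\theta^r$ is $a_r$. Subtracting it from $g$ contradicts the choice of $r$.

If $f$ has type II, Taylor's formula in $\theta$ shows that $\|\partial_\theta^jf\|$ is immoderate for all $j\ge0$. Thus $\|\partial_\theta^jf\|=N^{\lambda_j(f)+o(1)}$ with standard numbers $0<\lambda_j(f)\le C$, where $C$ depends only on $V$. For fixed $j$, functions with distinct $\lambda_j$ are linearly independent. So $\lambda_j$ takes finitely many values.

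\smallskip\noindent\emph{Step 2: cutting threads.}
Consider any thread system for $\cT$ on which the nondegenerate elements of $V'$ oscillate; one exists by induction. After discarding a negligible set of threads, there is $0<c<1$ with $\eta\le N^{-c}$ and the following property.
\begin{itemize}
\item[($*$)] If $f_1,\dots,f_l\in V'$ are independent modulo degenerate functions, then no nontrivial combination of them with integer coefficients of size at most $N^c$ is $N^c$-flat on any thread.
\end{itemize}
For one basis modulo degenerate functions this follows from a union bound and overspill. Passing to another tuple costs only moderate factors, so halving $c$ covers all tuples.

Let $\kappa>0$ be small and put $X=\ip{TN^{-2\kappa}}$. To \emph{cut} the system, choose a length $T'\le N^\kappa$, a uniform $s\in[T-XT']$, and a random step $1\le d\le X$ which is independent of $s$ given $\gamma$. The new thread is $t\mapsto\gamma(s+dt)$ for $0\le t\le T'$. Its $j$-th derivative is at most $\eta^j$. Property (a) persists, and so does (c), because $XT'/T$ is negligible.

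If a polynomial of degree $D$ has smoothness norm at most $H$ on a subinterval of length $X$, then it is $O(H(T/X)^D)$-flat on $[T]$. Consequently there is $c'>0$ such that, for all small $\kappa$, property ($*$) excludes the conclusions of (W) and Lemma \ref{lem:bracket} with $\delta=N^{-c'}$ in the applications below, all of which are on intervals of length $X$. It matters that $c'$ does not depend on $\kappa$.

\smallskip\noindent\emph{Step 3: making $p$ linear.}
Say that $p$ has \emph{order $\nu$} if on each thread there is an integer polynomial $R$ with
\[
|(p\circ\gamma-R)^{(j)}|\le(\eta/T)^j\qquad\text{for all }j>\nu.
\]
After replacing $\eta$ by $\eta^{1/2}$, this holds for some standard $\nu$ with $R=0$. We show that if $\nu\ge2$, one cut lowers the order and preserves oscillation on $V'$.

Put $\alpha=(p\circ\gamma-R)^{(\nu)}(0)/\nu!$, $T'=\ip{N^\kappa}$, $\delta=(T')^{-3\nu}$ and $\psi(z)=\max(0,1-\fpa z/\delta)$. Choose $d$ with probability proportional to $\psi(\alpha d^\nu)$. Applying (R) to $\alpha d_0^\nu$ for each $d_0\le X\delta^{O(1)}$ shows that this weight has mean at least $\delta^{O(1)}=N^{-O(\kappa)}$.

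On the new thread subtract $R(s+dt)+wt^\nu$ from $p$, where $w$ is the integer nearest to $\alpha d^\nu$. The $\nu$-th derivative of the difference is at most $\nu!\,\delta+\eta^{\nu+1}$, and for $j>\nu$ its $j$-th derivative is at most $\eta^j$. For small $\kappa$ we obtain a thread system with parameters $T'$ and $\eta'=1/T'$, on which $p$ has order $\nu-1$.

Let $f\in V'$ be nondegenerate. To verify \eqref{eq:increment}, expand $\psi$ in its Fourier series, whose coefficients are nonnegative and sum to $1$. We must bound the unweighted averages of
\[
e\big(hf(\gamma(s+d))-hf(\gamma(s))+l\alpha d^\nu\big),\qquad l\in{}^*\ZZ.
\]
Cover the range of $s$ by translates of $[X]$, averaging over all translates that fit inside it. This changes the law of $s$ by $O(X/T)$ in total variation, and so changes \eqref{eq:increment} negligibly. On one translate write $f\circ\gamma$ as $\sum_i\beta_is^i$ in the local variable. Since $\nu\ge2$, the coefficient of $s^{i-1}d$ in the phase is $hi\beta_i$ for every $i\ge1$. By (W) and ($*$), the average on that translate is at most $N^{-c'}$. The weighted average is therefore at most $N^{-c'+O(\kappa)}$, which is negligible for small $\kappa$.

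After finitely many cuts, $p$ has order $1$. We choose $c$ and $c'$ anew for this system.

\smallskip\noindent\emph{Step 4: threads for $\cT^+$.}
Take $\kappa<c/2$ small. Put $\sigma=N^{-\kappa}$ and $T'=\ip{N^{\kappa-\varepsilon}}$, where $0<\varepsilon<\kappa$ will be fixed in Step 5. Let $\alpha=(p\circ\gamma-R)'(0)$, so that
\begin{equation}\label{eq:linear}
p(\gamma(s+d))-p(\gamma(s))\equiv\alpha d+O(\eta^2)\pmod 1.
\end{equation}
Let $\psi$ be the tent function of height $1$ supported on $[\sigma,2\sigma]$ modulo $1$, and choose $d$ with probability proportional to $\psi(\alpha d)$. By \eqref{eq:linear}, (W) and ($*$), this weight has mean $\gg\sigma$.

Condition on the event that $p(\gamma(s))$ has a representative $\theta_0$ modulo $1$ with $[\theta_0,\theta_0+3N^{-\varepsilon}]\subset I$. Define $\gamma^+(t)=(\gamma(s+dt),\theta(t))$, where
\[
\theta(t)=p(\gamma(s+dt))-R(s+dt)-\ip{\alpha d}t-w
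\]
and the integer $w$ makes $\theta(0)=\theta_0$. Then
\[
\sigma/2\le\theta'\le3\sigma,\qquad|\theta^{(j)}|\le\eta^j\quad(j\ge2).
\]
So (a) and (b) hold with $\eta'=3N^{-\varepsilon}$. For uniform $t\in[T']$, compare the conditioning event with the event that $\gamma(s+dt)$ lifts to $\Lambda^+$. They differ only at lattice points negligibly close to an endpoint of $I$, and the second event has non-negligible probability. This gives (c).

Let $f$ have type I, with representative $g$. Fix $\gamma$ and $s$, and let $\chi$ be the tent function on $\theta_0+[\sigma,2\sigma]$. By \eqref{eq:linear}, the mean over $1\le d\le X$ of $\psi(\alpha d)e(hg(\gamma^+(1)))$ is within $O(N^{-c}/\sigma)$ of the average in Lemma \ref{lem:bracket} for $p$ and the $ha_j$. Since $p$ and $a_r$ are independent modulo degenerate functions, ($*$) bounds that average by $O(N^{-c'}/\sigma)$. For small $\kappa$ both bounds stay negligible after division by $\sigma$. So \eqref{eq:increment} holds for $g$, and $f$ oscillates.

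\smallskip\noindent\emph{Step 5: functions of type II.}
Fix an integer $j_1>C/\kappa$ and put $j_2=j_1+\lceil2C/c\rceil$. By the finiteness in Step 1, we may choose $\varepsilon$ so that $\varepsilon j_2<\lambda_j(f)$ for all $j\le j_2$ and all $f$ of type II.

Given such an $f$, let $j$ maximise $\lambda_j+jc/2$ over $0\le j\le j_2$. Then $j\ge j_1$. By the chain rule, $(f\circ\gamma^+)^{(j)}$ is the sum of $(\theta')^j\partial_\theta^jf$ and terms that are
\[
\preceq N^{\lambda_l}\sigma^l\eta^{j-l}\le N^{\lambda_j}\sigma^j\cdot N^{-(c/2-\kappa)},\qquad 0\le l<j.
\]
Here $l$ counts the factors $\theta'$ in the term. Take $\varepsilon'>0$ smaller than $\varepsilon$, $c/2-\kappa$ and $\lambda_j-\varepsilon j$. Along a thread, $\partial_\theta^jf$ varies by $\preceq N^{\lambda_j-\varepsilon}$. The set where $|\partial_\theta^jf|\le2N^{\lambda_j-\varepsilon'}$ is thin. So by (c), outside a negligible set of threads, we have throughout $[0,T']$
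\begin{equation}\label{eq:window}
N^{\lambda_j-\varepsilon'}\sigma^j\preceq(f\circ\gamma^+)^{(j)}\preceq N^{\lambda_j}\sigma^j.
\end{equation}
The upper bound is negligible because $j\kappa>C$.

Suppose that $mf$ is $H$-flat on such a thread, with $m\ne0$ and $H$ moderate. At integer times we can write $mf\circ\gamma^+=z+z'$, where $z$ is integer-valued and $z'$ has increments at most $H/T'$. The $j$-th difference of $z$ is a negligible integer, so $z$ is a polynomial of degree less than $j$. Hence the $j$-th difference of $mf\circ\gamma^+$ with step $\ip{T'/j}$ is moderate. By \eqref{eq:window} and the mean value theorem, it is at least $N^{\lambda_j-\varepsilon'-\varepsilon j-o(1)}$ in modulus. This is a contradiction, so $f$ oscillates.

\smallskip\noindent\emph{Step 6: the case $k=0$.}
Put $\theta=y_0$ and use the threads $t\mapsto(n+dt)/N$ of length $\ip{N^{\kappa-\varepsilon}}$. Here $n$ is uniform subject to $[n/N,n/N+3N^{-\varepsilon}]\subset B_0$, and $d$ is a uniform integer in $[\sigma N,2\sigma N]$.

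The $f\in V$ that have some derivative of moderate norm form a subspace. Up to functions of moderate norm they are real polynomials in $u_0$. For a nondegenerate such polynomial, every nonzero moderate integer multiple has immoderate smoothness norm on $NB_0$. Overspill gives a uniform exponent as in ($*$). For small $\kappa$, (W) in the variable $d$ then gives \eqref{eq:increment}. The remaining $f\in V$ are handled by Step 5, in which the chain rule now has no error terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:single}]
Suppose that $F$ is not degenerate, and take a thread system on which it oscillates. By (c), the summand of \eqref{eq:bias} has non-negligible average on a non-negligible set of threads. On each thread $\varphi$ is constant up to a negligible error, and the condition $u\equiv\rho$ has period $m$. Expand this condition in additive characters and apply (W). On these threads some nonzero multiple of $F$ is $H$-flat, with one moderate bound for both the multiple and $H$. This contradicts oscillation.
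\end{proof}

\section{Transference}\label{sec:trans}

A \emph{normal tube} is a tube given, for $x\ge1$ and $\theta\in I$, by
\[
u_0=x,\qquad u_i=F_i(x,\theta)-\theta_i,\qquad F_i(x,\theta)=\sum_{l=1}^Lc_{il}(\theta_1,\dots,\theta_{i-1})x^{l/q}.
\]
Here $I=I_1\times\dots\times I_k$ is a standard compact box with rational endpoints and sides less than $1$, and the $c_{il}$ are Nash near $I$. It is \emph{nondegenerate} if it satisfies Theorem \ref{thm:D}(iii). Each $F_i-P(u)$ is a polynomial in $x^{1/q}$ with Nash coefficients. So it is bounded on a subtube exactly when it does not depend on $x$.

\begin{proposition}\label{prop:normal}
A nondegenerate normal tube satisfies Theorem \ref{thm:D}(i).
\end{proposition}

We fix such a tube for the rest of the section. We enlarge $I$ slightly, so that test functions suffice, and put $I_0=[1/2,3]$. Unless stated otherwise, scales have the form $\langle H\rangle$.

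\subsection{Parameters and sheets}
The $c_{il}$ are defined over a real closed field $K\subset\RR$ with a finite transcendence basis $a^0$. So they are the members at $a=a^0$ of families $c_{il}(a,\theta)$ that are semialgebraic over $\QQ$. Every $\QQ$-semialgebraic set containing $a^0$ is a neighbourhood of $a^0$. Hence, for $a$ near $a^0$, these functions are holomorphic and uniformly bounded on a fixed complex neighbourhood of $I$. They are also jointly continuous in $(a,\theta)$ there, since a semialgebraic family of continuous functions is jointly continuous over each part of a finite partition of the parameter space \cite[Ch.~6, \S2]{vdD}.

A \emph{parameter} is a pair $b=(a,N)$ with $a$ infinitely close to $a^0$ and $N>0$ infinite. The map $a^0\mapsto a$ extends to an embedding of $K$ in ${}^*\RR$ that moves each element infinitesimally. Objects defined over $K$ are interpreted at $b$ through this embedding.

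Let $N\notin\cO$. A \emph{sheet} $\Sigma$ of level $\ell\le k$ for $b$ consists of:
\begin{itemize}
\item a set $J\subset\{0,\dots,\ell\}$ of \emph{free} indices, with $0\in J$;
\item for each other index $i\le\ell$, a polynomial $P_i\in\QQ_\cO[u_j:j\in J,\ j<i]$;
\item a box $B=\prod_{j\in J}B_j$ with $B_j\subset I_j$ and endpoints in $\QQ_\cO$.
\end{itemize}
Starting from $(y_j)_{j\in J}\in B$, the equations
\[
u_0=Ny_0,\qquad u_i=F_i(Ny_0,y_1,\dots,y_{i-1})-y_i,\qquad u_i=P_i(u)\quad(i\notin J)
\]
determine the remaining $y_i$ one after another. We require that $y_i\in I_i$ throughout $B$. By Lemma \ref{lem:remez} and induction, all $y_i$ and $F_i$ lie in $\cA(B)$. So $\Sigma$ defines a tower in its free variables, with functions of norm at most $N^{O(1)}$. We apply the terminology of towers to $\Sigma$.

The next lemma bounds the numerators in a degeneracy relation. Some sheets must be excluded: the function $x/\theta_1$ is a huge constant on a sheet where $\theta_1$ is a tiny multiple of $x$.

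Let $A_{il}(\theta,w)$ be an irreducible polynomial over $K$ with $A_{il}(\theta,c_{il}(\theta))=0$. Let $D_i(\theta_1,\dots,\theta_{i-1})\ne0$ be the product over $l$ of their leading coefficients and discriminants in $w$. Consider the system
\begin{equation}\label{eq:singular}
\begin{gathered}
u_0=\xi^q,\qquad D_i(\theta)=0,\\
u_j=\sum_lw_{jl}\xi^l-\theta_j,\qquad A_{jl}(\theta,w_{jl})=0,\qquad D_j(\theta)\ne0\qquad(1\le j<i).
\end{gathered}
\end{equation}
Its solution set has dimension at most $i-1$. Hence there is a nonzero $\Delta_i\in K[u_0,\dots,u_{i-1}]$ that vanishes on all its solutions in all fields containing $K$. A sheet is \emph{regular} if, for each $1\le i\le\ell$, the restriction of $\Delta_i$ to the sheet has a non-negligible coefficient. Restriction means substituting $u_j=P_j$ for $j\notin J$.

\begin{lemma}\label{lem:small}
Let $\Sigma$ be regular, let $1\le i\le\ell$, and let $P$ be a polynomial over ${}^*\RR$ in the free $u_j$ with $j<i$. If $G=F_i-P(u)$ has moderate norm on $B$, then $P$ has moderate coefficients.
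\end{lemma}

\begin{proof}
We continue $G$ analytically from $u_0\approx N$ to bounded $u_0$. Assume that $P\ne0$, and let $P_0$ be $P$ divided by its largest coefficient. Let $\Pi$ be the product of $P_0$ and the restrictions of $\Delta_1,\dots,\Delta_i$. Its coefficients are moderate and not all negligible, since the moderate numbers modulo the negligible ones form a field.

For each free $j$ with $0<j<i$, choose $1+\deg\Pi$ points of $B_j$ at non-negligible distances from each other. Fix the free $y_j$ at these points in all possible ways, and put $\tau=y_0^{1/q}$. Then the $y_j$ for $0<j<i$, the $c_{jl}$ for $j\le i$, and $G$ give a standard finite family of algebraic functions of $\tau$. All are moderate when $y_0\in B_0$. Let $Z$ be the set of zeros of the nonzero coefficients and the discriminants of their minimal polynomials.

Choose a non-negligible $0<r<1$ such that every point of $Z$ in $|\tau|\le3r$ is negligible. Continue all the functions along one path from a point with $y_0\in B_0$ to $\tau=r$, keeping non-negligibly far from $Z$, and then around $|\tau|=r$. By Lemma \ref{lem:path} they remain moderate. So any of them that extends holomorphically to $|\tau|\le r$ is moderate on that disc.

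Choose a standard integer $\xi\ge1$ such that $\Pi$ still has a non-negligible coefficient after substituting $u_0=\xi^q$. The corresponding point $\tau_*=\xi N^{-1/q}$ is negligible. We now choose the free $y_j$ in order. At stage $j$ we assume that:
\begin{itemize}
\item the $y_{j'}$ and $c_{j'l}$ with $0<j'<j$ are holomorphic on $|\tau|\le r$;
\item $D_{j'}(y(\tau_*))$ is not negligible for $0<j'<j$;
\item $\Pi$ has a non-negligible coefficient after substituting $u_{j'}(\tau_*)$ for the free $j'<j$.
\end{itemize}
The values $u_{j'}(\tau_*)=\sum_lc_{j'l}\xi^l-y_{j'}$ are moderate. By the last assumption, $\Delta_j(u(\tau_*))$ is not negligible. It follows that $D_j(y(\tau_*))$ is not negligible. Otherwise, reduction modulo negligible complex numbers would give a solution of \eqref{eq:singular}, for the index $j$, at which $\Delta_j\neq0$.

By Cauchy's estimates, $D_j(y(\tau))$ has no zero on a disc $|\tau|\le r'$ of non-negligible radius. All roots of $A_{jl}(y(\tau),\cdot)$ are holomorphic there. Since $Z$ does not meet $r'\le|\tau|\le r$, each $c_{jl}$ extends holomorphically to $|\tau|\le r$. If $j<i$ is not free, so does $y_j=F_j-P_j(u)$. If $j<i$ is free, the available choices of $y_j$ give $1+\deg\Pi$ values of $u_j(\tau_*)$ that are distinct modulo negligible numbers. One of them preserves the assumption on $\Pi$.

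After stage $i$, the function $G$ is holomorphic on the disc, hence moderate there. So $P(u(\tau_*))=\sum_lc_{il}\xi^l-G(\tau_*)$ is moderate. Since $P_0(u(\tau_*))$ is not negligible, the largest coefficient of $P$ is moderate.
\end{proof}

\subsection{Comparing parameters}
Two parameters $b,b'$ have the same \emph{$\cO$-type} if every polynomial with moderate integer coefficients has the same sign at both. By quantifier elimination, they then satisfy the same formulae of the language of ordered fields with constants in $\QQ_\cO$. In particular $a-a'$ is negligible, and $b,b'$ have the same sheets and the same regular sheets.

For $P\in\QQ_\cO[u]$, the function $F_i-P(u)$ on a sheet has moderate norm for $b$ if and only if it does for $b'$. In that case the two functions differ negligibly. Indeed, both have moderate Lipschitz norm, and their values at $\QQ_\cO$-points compare in the same way with $\QQ_\cO$. By Lemma \ref{lem:small}, a regular sheet has the same degeneracy relations for $b$ and $b'$.

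We next place all irregular sheets in one hypersurface. Fix $b$ and $\cO$. The linear forms over $\QQ_\cO$ that are negligible at the coefficient vector of $\Delta_i$ make up a vector space. Row reduction over $\QQ_\cO$ gives a point of their common kernel negligibly close to that vector. Let $\Delta_i^*$ be the corresponding polynomial. The coefficients of a restriction to a sheet are $\QQ_\cO$-linear forms in the original coefficients. Hence on every irregular sheet some $\Delta_i^*$ with $i\le\ell$ vanishes identically.

For a sheet $\Sigma$, let $S_b(\Sigma,\varphi,m,\rho)$ be the normalised sum in \eqref{eq:equi}, restricted to the points with $\Delta_1^*(u)\cdots\Delta_\ell^*(u)\ne0$. We keep the same $\Delta_i^*$ when $b$ is replaced by another parameter.

The next two statements are proved together, by induction on the number of free indices.

\begin{proposition}\label{prop:sheet}
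At every scale $\langle H\rangle$, every regular nondegenerate sheet is equidistributed.
\end{proposition}

\begin{lemma}\label{lem:compare}
Assume Proposition \ref{prop:sheet} for fewer than $r$ free indices. Let $\Sigma$ be a sheet that either has fewer than $r$ free indices, or has $r$ and is degenerate. If $b'$ has the same $\cO$-type as $b$, then $S_b-S_{b'}$ is negligible for all test functions and all residue classes of moderate modulus.
\end{lemma}

\begin{proof}
We use induction on $|J|$. If some $\Delta_i^*$ with $i\le\ell$ vanishes identically on $\Sigma$, both sums are zero. Otherwise $\Sigma$ is regular and the omitted points lie in a thin set. If $\Sigma$ is nondegenerate, it is equidistributed for both parameters, and we are done.

So suppose that $G_b=F_i-P(u)$ has moderate norm, where $i\in J$ and $P$ has moderate denominator $m'$. By Lemma \ref{lem:small}, $P\in\QQ_\cO[u]$. Hence $G_b-G_{b'}$ is negligible. For either parameter, at each lattice point
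\[
\omega=u_i-P(u)=G-y_i
\]
is a multiple of $1/m'$ in a fixed range of moderate length. Split the sums according to $\omega$. For fixed $\omega$, the congruence condition becomes a union of classes modulo $mm'$ for the other free $u_j$. The weight becomes the test function $\varphi_\omega$ of the other free variables obtained by substituting $y_i=G-\omega$. Up to a negligible error, $\varphi_\omega$ is the same for both parameters.

Let $H'$ be moderate. Take a partition of unity in the remaining free variables, with moderate Lipschitz norms, subordinate to moderately many sub-boxes with endpoints in $\QQ_\cO$. Choose them so small that $G_b$ and $G_{b'}$ vary by at most $1/H'$ on each. If $G_b-\omega$ maps a sub-box into $B_i$, then so does $G_{b'}-\omega$, and conversely. In this case the equation $u_i=P+\omega$ defines a sheet with fewer free indices, and the inductive hypothesis applies.

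On any other sub-box, $|\varphi_\omega|\le\Lip\varphi/H'$. Each lattice point is counted with total weight one, so these sub-boxes contribute $O(\Lip\varphi/H')$ altogether. Since $H'$ is an arbitrary moderate number, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sheet}]
The case $J=\{0\}$ is clear. Let $\Sigma$ be a counterexample with the least number of free indices, for the parameter $b=(a,N)$ and the scale $\cO=\langle H\rangle$. We may assume that its level is $\ell=\max J$. Its truncation $\Sigma^-$ to level $\ell-1$ is equidistributed. By Lemma \ref{lem:weyl}, $F_\ell$ is $\cO$-biased.

Let $M\le N$ be the largest integer such that, for all truncations of $\Sigma^-$, the error \eqref{eq:equi} is at most $1/M$ whenever $m\le M$ and $\Lip\varphi\le M$. By overspill, $M\notin\cO$. Put
\[
\cO'=M^{o(1)},\qquad\cO_1=\langle M\rangle.
\]
Then $\cO\subset\cO'\subset\cO_1$, and $\Sigma^-$ is $\cO'$-equidistributed. If $N\in\cO_1$, then $\cO'=N^{o(1)}$. Proposition \ref{prop:single} and Lemma \ref{lem:gap} then show that $F_\ell$ is $\cO$-degenerate, a contradiction. So $N\notin\cO_1$.

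By the maximality of $M$, the sheet $\Sigma^-$ is not $\cO_1$-equidistributed. It is $\cO_1$-regular and has fewer free indices than $\Sigma$, so it is $\cO_1$-degenerate. Therefore Lemma \ref{lem:compare} applies, at the scale $\cO_1$, to $\Sigma$ and all its truncations. Every $b''$ of the same $\cO_1$-type as $b$ thus has the following internal property.
\begin{itemize}
\item[($**$)] The inclusions $y_i\in I_i$ defining $\Sigma$ hold for $b''$. For all truncations of $\Sigma$, we have $|S_b-S_{b''}|\le1/M$ whenever $m\le M$ and $\Lip\varphi\le M$.
\end{itemize}
By countable saturation, there is a standard $D\ge2$ such that ($**$) follows from agreement of signs for integer polynomials of degree at most $D$ and height at most $M^D$. This agreement also forces $a''$ to be infinitely close to $a^0$, and $N''\ge M$. Lemma \ref{lem:cad} now gives an internally connected set $X\ni b$ of parameters satisfying ($**$), which contains a parameter $b'$ with $M\le N'\le M^{O(1)}$.

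We claim that for every $b''\in X$, the sheet $\Sigma^-$ is $\cO'$-equidistributed and $\Sigma$ is not $\cO$-equidistributed. By ($**$), it suffices to show that the points omitted from $S_b$ and $S_{b''}$ contribute $\cO'$-negligibly. Since $\Sigma$ is regular, no $\Delta_j^*$ with $j\le\ell$ vanishes identically on it. In the truncation at a free index $i$, the polynomials $\Delta_1^*,\dots,\Delta_i^*$ involve only the earlier free variables. So the omitted points lie over a thin set of the preceding truncation, at most one over each lattice point. Their contribution is negligible once that truncation is known to be $\cO'$-equidistributed. This is known for $b$, and follows for $b''$ by induction on $i$. The claim is proved. By Lemma \ref{lem:weyl}, $F_\ell$ is $\cO$-biased throughout $X$.

At $b'$ we have $\cO'=(N')^{o(1)}$. Proposition \ref{prop:single} gives a polynomial $P$ with $\cO'$-moderate denominator such that the function
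\[
W(b'')=\osc\big(F_\ell-P(u)\big),\qquad\text{computed on $B$ with the parameter }b'',
\]
satisfies $W(b')\in\cO'$. This function is continuous on $X$. By Lemma \ref{lem:gap} it takes no value in $\cO'\setminus\cO$. The number $Y=\exp\sqrt{\log H\log M}$ lies in $\cO'\setminus\cO$, so $W(b')<Y$ and $W\ne Y$ on $X$. By connectedness, $W(b)<Y$. Lemma \ref{lem:gap}, applied at $b$, shows that $F_\ell$ is $\cO$-degenerate. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
Let $N$ be infinite, let $b=(a^0,N)$, and let $\cO=\langle2\rangle$ be the ring of finite numbers. The sheet with all indices free and box $I_0\times I$ is regular. By Lemma \ref{lem:small}, a degeneracy relation on it has a standard polynomial $P$. Then $F_i-P(u)$ is a standard polynomial in $x^{1/q}$ that is finite for $x=N$ and all $\theta\in I$. So it does not depend on $x$, contrary to nondegeneracy. By Proposition \ref{prop:sheet}, the sheet is equidistributed. As this holds for every infinite $N$, we obtain the required limit on the intervals $[N,2N]$, and hence on $[1,N]$.
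\end{proof}

\section{Proofs of the main theorems}

\subsection{The criterion}
\begin{proof}[Proof of Theorem \ref{thm:D}]
Suppose that a nonconstant integer polynomial is bounded on a subtube. The integer points of that subtube then lie on finitely many of its level sets. In the coordinates $(u_0,\theta)$ these form a semialgebraic null set, which misses some smaller subtube by Lemma \ref{lem:puiseux}(i) applied to its indicator. So (i) implies (ii). If $\Phi_i-P$ is bounded on a subtube, so is $u_i-P$. Thus (ii) implies (iii).

We prove that (iii) implies (i) by induction on $k$. Apply Lemma \ref{lem:puiseux}(ii) to $\Phi_1,\dots,\Phi_k$ in turn. At step $i$, write locally
\[
\Phi_i=F_i(u_0,\tilde\theta_1,\dots,\tilde\theta_{i-1})+c_i(\tilde\theta_1,\dots,\tilde\theta_{i-1})+o(1),
\]
where $F_i$ collects the positive powers of $u_0$, and put $\tilde\theta_i=F_i-u_i$. This works near every point $\theta$ whose first $k-1$ coordinates avoid a closed null set $E$. It gives a normal tube in the same variables $u$, which is nondegenerate by (iii). We have $\theta_i=\tilde\theta_i+c_i(\tilde\theta)+o(1)$ uniformly, and the limiting change of variables preserves volume. So Proposition \ref{prop:normal} gives the required distribution near each such point. Finally, cover $E$ by finitely many boxes of total volume at most $\varepsilon$. By the inductive hypothesis, for large $N$ there are $O(\varepsilon N)$ integer points over these boxes with $u_0\le N$.
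\end{proof}

\subsection{Cells}
Take a nondegenerate normal tube, an integer $Q\ge1$ and $\rho\in\ZZ^{k+1}$. The values of $u_0$ at the points of the tube in $\rho+Q\ZZ^{k+1}$ form a \emph{cell} of modulus $Q$. Each $n$ in the cell determines $u(n)$ and $\theta(n)$. By Proposition \ref{prop:normal}, the cell has density $\vol I/Q^{k+1}$, and $\theta(n)$ is equidistributed in $I$. Shrinking the box or refining the residue class gives subcells.

\begin{proposition}\label{prop:cells}
Let finitely many generalised algebraic sequences and $\varepsilon>0$ be given. There are finitely many disjoint cells of a common modulus $Q$, with total density greater than $1-\varepsilon$ and with at least one in each class modulo $Q$, such that the following hold for each given sequence $f$ and all large $n$ in each cell.
\begin{enumerate}
\item $f(n)$ is a semialgebraic function of $u(n)$. If $f$ is integer-valued, this function is a polynomial with rational coefficients.
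\item Either $f(n)=0$, or $f(n)=(c(\theta(n))+o(1))n^r$ with $r\in\QQ$ and $c$ continuous and nowhere zero. The alternative, $r$ and $c$ depend only on $f$ and the cell.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (i) by induction on the formulae, starting from the cell $\NN$ and writing an integer-valued $f$ as $\ip f$. Only the integer part needs an argument. Let $f=\Phi(x,\theta)$ on a cell. By Lemma \ref{lem:puiseux}(ii), after subdividing the box and discarding a small volume, $\Phi=F+O(1)$, where $F=\sum_{l\ge1}c_l(\theta)x^{l/q}$.

If no $F-P(u)$ with $P\in\QQ[u]$ is bounded, adjoin $F$ to the tube with the interval $[\delta,1-\delta]$, for a small rational $\delta$, and split into classes of $u_{k+1}$. The new tube is nondegenerate, and $F-u_{k+1}$ is bounded. So in all cases we may assume that $\Phi-P(u)$ is bounded for some rational polynomial $P$. After refining the residue class, $P(u)$ has a constant fractional part $\omega$, and
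\[
\ip f=P(u)-\omega+\ip{\Phi-P(u)+\omega}.
\]
The last term is a semialgebraic function of $(x,\theta)$ with finitely many values. After another subdivision it is constant for large $x$, by Lemma \ref{lem:puiseux}(i). This proves (i), and the same lemma gives (ii). Each step loses arbitrarily little density and keeps a cell in every residue class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The indicator of the condition $f(n)\in U$ is generalised algebraic. By Proposition \ref{prop:cells}(ii) it is eventually constant on each cell. So its upper and lower densities differ by at most $\varepsilon$, for every $\varepsilon>0$. For the distribution modulo $1$, apply this to $\{f\}$. Part (ii) is immediate from Proposition \ref{prop:cells}(ii), since the boxes are compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
It suffices to consider one cell. After refining its residue class, we have $f(n)=P(v)$, where $u(n)=\rho+Qv$ and $P$ is an integer polynomial. It is nonconstant because $|f|\to\infty$. The vector $v$ is equidistributed modulo every integer. So the proportion of $n$ in the cell for which $f(n)$ has no prime factor up to $w$ is $\prod_{p\le w}(1-z_p)$, where $z_p$ is the proportion of zeros of $P$ in $\mathbb F_p^{k+1}$.

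Take a number field over which an absolutely irreducible factor of $P$ is defined. By the Lang--Weil estimate \cite{LW}, $z_p\ge1/(2p)$ for all large primes that split completely in it. The reciprocals of these primes have divergent sum, so the product tends to $0$ as $w\to\infty$. Since $|f(n)|>w$ for large $n$, the theorem follows.
\end{proof}

\subsection{Multiplicative sequences}
As in \cite{Kon}, we play multiplicativity against joint equidistribution. We use the triple $n$, $\ip{\beta n}$, $n\ip{\beta n}$ in place of dilation by a prime.

\begin{lemma}\label{lem:three}
Let $C,C',C''$ be cells of modulus $Q$, contained in the classes $\rho,\rho',\rho\rho'$ modulo $Q$, where $\gcd(\rho,\rho',Q)=1$. Then there are arbitrarily large coprime integers $n\in C$ and $m\in C'$ with $nm\in C''$.
\end{lemma}

\begin{proof}
Let $K$ be a countable real closed field over which the three tubes are defined, and let $\beta>1$ be transcendental over $K$. Form a tube in the variables $n,m$ and $u_i,u_i',u_i''$ for $i\ge1$, by imposing $0\le\beta n-m<1$ and placing the three tubes over $n$, $m$ and $nm$. We verify Theorem \ref{thm:D}(ii).

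Let an integer polynomial $P$ be bounded on a subtube. We can write
\[
P=\sum_{i,j\ge0}d_{ij}(\theta,\theta',\theta'')\,n^{i/q}m^{j/q}
\]
with Nash functions $d_{ij}$ over $K$. If the top degree $s=i+j$ is positive, boundedness gives $\sum_{i+j=s}d_{ij}\beta^{j/q}=0$ on a box. At rational points the $d_{ij}$ take values in $K$, so these $d_{ij}$ all vanish, a contradiction. Hence $P=W(\theta,\theta',\theta'')$ identically for $n,m\ge0$.

At $m=0$ we have $u_i'=-\theta_i'$ and $u_i''=-\theta_i''$. For rational $\theta',\theta''$, this turns $P$ into a rational polynomial that is bounded on the first tube. It is constant by Theorem \ref{thm:D}. So $W$ does not depend on $\theta$, and likewise not on $\theta'$. Therefore $P$ does not involve the $u_i$ or the $u_i'$. Setting $m=1$ gives a rational polynomial bounded on the third tube. So $W$ is constant, and so is $P$.

By Theorem \ref{thm:D}(i) there is $\delta>0$ with the following property. For every $w$, the $n\in C$ for which $m=\ip{\beta n}\in C'$, $nm\in C''$, and $\gcd(n,m)$ has no prime factor up to $w$ have density at least $\delta$. Watson \cite{Wat} proved that $\gcd(n,\ip{\beta n})=1$ on a set of density $6/\pi^2$ for every irrational $\beta$. So the $n$ for which this gcd exceeds $1$ and has no prime factor up to $w$ have density $\prod_{p\le w}(1-p^{-2})-6/\pi^2$. This is less than $\delta$ for large $w$.
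\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The sequences $\chi(n)n^a$ are clearly generalised algebraic. Conversely, apply Proposition \ref{prop:cells} to the real and imaginary parts of $f$. Part (ii) then holds for $f$ with complex $c$. For small $\varepsilon$ there is a cell $C$ on which $f(n)=(c(\theta(n))+o(1))n^a$ with $c$ nowhere zero. Fix this decomposition, let $Q$ be its modulus, and let $\rho$ be the class of $C$. Put $\chi(n)=f(n)/n^a$. We show that $\chi$ has period $Q$.

Take a second decomposition, with an arbitrary $\varepsilon$ and a modulus $Q'$ divisible by $Q$. Let $C'$ be one of its cells in a class $\rho'\equiv1\bmod Q$. Choose $\rho_1\equiv\rho\bmod Q$ with $\gcd(\rho_1,\rho',Q')=1$. Apply Lemma \ref{lem:three} to a subcell of $C'$ over any small box, and to two subcells of $C$ that lie over one small box and in the classes $\rho_1$ and $\rho_1\rho'$ modulo $Q'$. We find arbitrarily large $m$ in the subcell of $C'$ for which $\chi(m)=\chi(nm)/\chi(n)$ is as close to $1$ as we wish. Comparing with Proposition \ref{prop:cells}(ii), we see that $\chi\to1$ along $C'$. Since $\varepsilon$ is arbitrary, $\chi\to1$ in density on the class $1\bmod Q$.

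Let $h\equiv1\bmod Q$. There are $n\equiv1\bmod hQ$ with both $\chi(n)$ and $\chi(hn)=\chi(h)\chi(n)$ arbitrarily close to $1$. So $\chi(h)=1$. If $n_1\equiv n_2\bmod Q$ are coprime to $Q$, choose $h$ coprime to $n_1n_2$ with $hn_1\equiv1\bmod Q$. Then $\chi(h)\chi(n_1)=1=\chi(h)\chi(n_2)$, so $\chi(n_1)=\chi(n_2)$.

Now let $n$ be arbitrary, and let $d$ be its largest divisor composed of primes dividing $Q$. By the previous paragraph and multiplicativity, $\chi$ is constant on $n+dQ\NN$. In each class modulo $Q$ fix a cell of the first decomposition. The cell in the class of $n$ meets $n+dQ\NN$ in a set along which $\theta$ is equidistributed. By Proposition \ref{prop:cells}(ii), $\chi$ therefore tends to $\chi(n)$ along that whole cell. Hence $\chi(n)$ depends only on $n\bmod Q$.
\end{proof}

\end{document}
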